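\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}[1]{\mathbb F_{#1}}
\newcommand{\CF}[1]{\overline{\mathbb F}_{#1}}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\soc}{\operatorname{Soc}}

\begin{document}
\title[Random bases for coprime primitive linear groups]
{A short proof of the random base theorem for coprime primitive linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  H.~Duyan, Z.~Halasi and K.~Podoski proved that $11$ random vectors
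  form a base for a coprime primitive linear group $G\leq GL(V)$ with
  probability tending to $1$ as $|V|\to\infty$, and they estimated
  this probability. We give a short proof of their theorem and of
  their estimates, with $9$ in place of $11$. The main point is that
  an element whose fixed space has codimension less than
  $\frac14\dim V$ is determined by the automorphisms it induces on the
  components of $G$. No structure theorem for maximal primitive groups
  and no computer calculation is needed.
\end{abstract}

\section{Introduction}
A base for a permutation group $G$ is a tuple of points whose
pointwise stabilizer in $G$ is trivial. For several classes of groups,
short bases not only exist but can be found by choosing points at
random. M.~W.~Liebeck and A.~Shalev \cite{LSh} showed that a bounded
number of random points suffices for the non-standard almost simple
primitive groups, and T.~C.~Burness, M.~W.~Liebeck and A.~Shalev
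\cite{BLS} brought this number down to $6$.

A linear group $G\leq GL(V)$ on a finite vector space is coprime if
$(|G|,|V|)=1$. Such groups have bases of bounded size by a theorem of
D.~Gluck and K.~Magaard \cite{GM}, and even of size $2$ by a theorem
of Z.~Halasi and K.~Podoski \cite{HP}. L.~Pyber asked whether a bounded
number of random vectors is enough here as well. H.~Duyan, Z.~Halasi
and K.~Podoski \cite{DHP} observed that groups of diagonal matrices are
counterexamples, but proved that $11$ vectors suffice if $G$ is
primitive as a linear group (in particular, irreducible). We give a
shorter proof, which also saves two vectors.

\begin{thm}\label{thm:main}
  For coprime primitive linear groups $G\leq GL(V)$, the probability
  that $9$ random vectors of $V$ form a base for $G$ tends to $1$,
  uniformly in $G$, as $|V|\to\infty$.
\end{thm}

Following \cite{DHP}, write $Pb(c,G,V)$ for the probability that $c$
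independent uniformly random vectors form a base for $G$. The
quantitative form of the result is as follows.

\begin{thm}\label{thm:bounds}
  Let $G\leq GL(V)$ be a coprime primitive linear group, where $V$ has
  dimension $n$ over $\FF q$ and $|V|$ exceeds a suitable absolute
  constant. Let $c\geq 9$. Then at least one of the following holds.
  \begin{enumerate}
  \item $Pb(c,G,V)\geq 1-3q^{-(c-8)\sqrt n/2}$.
  \item The group $G$ is semilinear over an extension field $K$ of
    $\FF q$, and $V=V_1\otimes_K U$ with $\dim U<\dim V_1$. The
    $K$-linear part $H$ of $G$ lies in $H_1\otimes H_2$, where
    $H_1\leq GL(V_1)$ and $H_2\leq GL(U)$ are absolutely irreducible,
    and $H=H_1\otimes H_2$ if $G$ is a maximal coprime subgroup of
    $GL(V)$. The group $S_1=\soc(H_1/Z(H_1))$ is non-Abelian simple,
    and
    \begin{enumerate}
    \item if $S_1$ is not alternating, then
      \[Pb(c,G,V)\geq 1-q^{-(c-3)\sqrt n}-2|V|^{-(c-8)/80};\]
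    \item if $S_1\simeq A_m$ and $V_1$ is not its deleted permutation
      module, then
      \[Pb(c,G,V)\geq 1-3q^{-(c-8)\sqrt n/6};\]
    \item if $S_1\simeq A_m$ and $V_1$ is its deleted permutation
      module, then
      \[Pb(c,G,V)\geq 1-3n^{-(c-2)}.\]
    \end{enumerate}
  \end{enumerate}
\end{thm}

\begin{rem}\leavevmode
  \begin{enumerate}
  \item Each of these bounds is at least as strong as its counterpart
    in \cite[Theorem 1.2]{DHP}. That theorem is likewise proved for
    large $|V|$, and its equality $H=H_1\otimes H_2$ is obtained after
    passing to a maximal $G$.
  \item The proof in \cite{DHP} rests on a structure theorem for
    maximal coprime primitive groups, on character ratios of symmetric
    groups and of groups of Lie type, and on computations with
    character tables. Here Lemma~\ref{lem:small} replaces the
    structure theorem, and the elementary Lemma~\ref{lem:supp}
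    replaces the character estimates. The results we quote for
    Theorem~\ref{thm:main} are listed in Theorems~\ref{thm:PP}
    and~\ref{thm:simple}. Apart from the $2$-generation of simple
    groups, they are all used in \cite{DHP} too. Character ratios
    enter only to recover the constant $80$ in
    Theorem~\ref{thm:bounds}.
  \item From \cite{DHP} we keep the union bound over supports, the
    passage to a $3$-cycle by a double commutator, and the idea of
    treating the largest factor separately. Bounding a fixed space by
    the number of conjugates needed to generate a group is a standard
    method, see J.~I.~Hall, M.~W.~Liebeck and G.~M.~Seitz \cite{HLS}
    and R.~M.~Guralnick and J.~Saxl \cite{GS}. We use the method, but
    none of their generation theorems.
  \end{enumerate}
\end{rem}

\section{Bounds on $Pb(c,G,V)$ and supports in primitive groups}
From now on $V$ is an $n$-dimensional space over a field $\FF q$ of
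characteristic $p$, the group $G\leq GL(V)$ is coprime and primitive,
and $c\geq 9$. Logarithms are to base $2$, implied constants are
absolute, and $[g,x]=g^{-1}g^x$.

\begin{defin}
  The \emph{support} $\supp(g)$ of $g\in G$ is the codimension of its
  fixed space $\Fix(g)$ in $V$. We call $g$ \emph{small} if
  $\supp(g)<n/4$; thus the identity is small. For $X\subseteq G$ put
  \[\Sigma(X):=\sum_{g\in X}q^{-c\supp(g)}.\]
\end{defin}

An element $g$ fixes $c$ random vectors with probability
$q^{-c\supp(g)}$, so
\begin{equation}\label{eq:union}
  1-Pb(c,G,V)\leq\Sigma(G\setminus\{1\}).
\end{equation}
Support is invariant under inversion and conjugation, and the
codimension of an intersection is at most the sum of the codimensions.
This gives
\[
  \supp(gh)\leq\supp(g)+\supp(h),\qquad \supp([g,x])\leq2\supp(g),
\]
as well as the following principle.
\begin{equation}\label{eq:gen}
  \parbox{0.82\textwidth}{If $t$ conjugates of $g$ generate a group
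  that fixes no non-zero vector, then $\supp(g)\geq n/t$.}
\end{equation}

The elements which are not small will be handled by the order bound of
P.~P.~P\'alfy and L.~Pyber.

\begin{thm}[\cite{PP}]\label{thm:PP}
  A coprime linear group on $V$ has order at most $|V|^2$.
\end{thm}

Recall that the \emph{components} of a finite group $M$ are its
quasisimple subnormal subgroups. Distinct components commute. If
$E(M)$ is their product and $F(M)$ is the Fitting subgroup, then
$F^*(M)=E(M)F(M)$ contains its centraliser in $M$ (see
\cite[\S31]{Asch}). We also use three easy properties of a quasisimple
group $L$: its proper normal subgroups are central, no proper subgroup
maps onto $L/Z(L)$, and $\Aut(L)$ acts faithfully on $L/Z(L)$.

\begin{lem}\label{lem:clifford}\leavevmode
  \begin{enumerate}
  \item Non-identity elements of Abelian normal subgroups of $G$ have
    support $n$.
  \item If $L$ is a component of $G$, then $V$ is a direct sum of
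    copies of one faithful irreducible $\FF qL$-module $W$. In
    particular, $L$ fixes no non-zero vector.
  \end{enumerate}
\end{lem}
\begin{proof}
  By primitivity and Clifford's theorem, $V$ is a homogeneous module
  for each normal subgroup of $G$. Let $a$ lie in an Abelian normal
  subgroup $A$. Then $\Fix(a)$ is an $A$-submodule. If it is non-zero,
  then $a$ is trivial on one irreducible $A$-submodule, hence on all
  of them, and $a=1$.

  For (2), note that $E=E(G)$ equals $LC_E(L)$. So an irreducible
  $E$-submodule is the sum of the images of an irreducible
  $L$-submodule $W$ under $C_E(L)$. These images are isomorphic to
  $W$, and $V$ is homogeneous for $E$.
\end{proof}

In (2), the \emph{degree} $d$ of $L$ is the dimension of $W$ over the
field $\End_L(W)$, over which $W$ is absolutely irreducible. As
$p\nmid|L|$, the Brauer character of this module is a faithful
irreducible complex character of $L$ of degree $d$. We call $L$
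\emph{natural} if $L\simeq A_m$ and $W$ is the deleted permutation
module, that is, the $(m-1)$-dimensional summand of $\FF q^m$.

Let $L_1,\dots,L_r$ be the components of $G$, numbered so that their
degrees satisfy $d_1\geq\dots\geq d_r\geq2$, and put $S_i=L_i/Z(L_i)$.
An irreducible constituent of $V\otimes\CF q$ for the central product
$E(G)$ is a tensor product of irreducible $L_i$-modules. Therefore
\begin{equation}\label{eq:product}
  d_1\cdots d_r\leq n\quad\text{and}\quad r\leq\log n.
\end{equation}

\section{Bounds for supports of elements normalising a component}
Throughout this section $L$ is a component of $G$ of degree $d$, with
$W$ as above and $S=L/Z(L)$. We call $L$ a \emph{giant} if
$S\simeq A_m$ with $m\geq15$. The following facts about simple groups
are well known; the first two depend on the classification.

\begin{thm}\label{thm:simple}\leavevmode
  \begin{enumerate}
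  \item $S$ is generated by two elements. Hence so is $L$, and
    $|\Aut(S)|\leq|S|^2$.
  \item If $L$ is not a giant, then $\log|S|=O(\log^2d)$.
  \item If $L$ is a giant with $S\simeq A_m$, then $L$ is natural or
    $d\geq m^2/4$.
  \end{enumerate}
\end{thm}
\begin{proof}
  For (1) see \cite{St} and \cite{AG}. In (2) we may ignore finitely
  many groups, so let $S$ be of Lie type of rank $l$ over $\FF t$.
  Then $\log|S|=O(l^2\log t)$, while $l\log t=O(\log d)$ by the
  Landazuri--Seitz bounds \cite{LS}. As for (3), when $m\geq15$ every
  non-trivial irreducible character of $A_m$ other than that of the
  deleted permutation module has degree at least $m(m-3)/2$ by
  \cite{Ra}, and every faithful irreducible character of $2.A_m$ has
  degree at least $2^{\lfloor m/2\rfloor-1}$ by \cite{KT} (see
  \cite[\S3]{BNOT} for both facts). Both numbers exceed $m^2/4$.
\end{proof}

Let $\Omega(k)\leq\log k$ denote the number of prime factors of $k$,
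counted with multiplicity.

\begin{lem}\label{lem:supp}
  Suppose that $g\in G$ normalises $L$ but does not centralise it.
  Then
  \begin{enumerate}
  \item $\supp(g)\geq n/d$;
  \item $\supp(g)\geq n/(1+\Omega(|S|))$;
  \item $\supp(g)\geq n/(2m)$ if $S\simeq A_m$.
  \end{enumerate}
\end{lem}
\begin{proof}
  The commutators $[g,x]$ with $x\in L$ generate a normal subgroup of
  $L$. It is not central, since $g$ acts non-trivially on $S$, so it
  is $L$. If $j$ of these commutators have no common non-zero fixed
  vector, then $\supp(g)\geq n/(j+1)$ by \eqref{eq:gen}, because
  $[g,x_1],\dots,[g,x_j]\in\langle g,g^{x_1},\dots,g^{x_j}\rangle$.

  For (1), view $W$ as a $d$-dimensional space over $\End_L(W)$, and
  choose commutators one at a time, each making their common fixed
  space in $W$ smaller, until this space is $0$. The first step lowers
  the dimension by at least $2$, since it uses a non-identity
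  semisimple element of determinant $1$. Thus $j\leq d-1$.

  For (2), choose them so that each enlarges the subgroup of $S$
  generated by their images. After at most $\Omega(|S|)$ steps they
  generate $S$, and hence $L$.

  If $m\leq7$, then (3) follows from (2), as $\Omega(|A_m|)\leq7$. Let
  $m\geq8$, so that $g$ acts on $A_m$ as some $1\neq\sigma\in\sym(m)$.
  Take a $3$-cycle $x$ with $[\sigma,x]\neq1$. This commutator moves at
  most six points, so some $3$-cycle $y$ has exactly one moved point
  in common with it. Then $[[\sigma,x],y]$ is a $3$-cycle. Lifting $x$
  and $y$ to $L$, we get an element $h\in L$ that maps to a $3$-cycle
  and has $\supp(h)\leq4\supp(g)$. Since $A_m$ is generated by
  $\lfloor m/2\rfloor$ three-cycles, $L$ is generated by as many
  conjugates of $h$. So $\supp(h)\geq2n/m$ by \eqref{eq:gen}.
\end{proof}

The next lemma is not needed for Theorem~\ref{thm:main}. It uses the
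theorem of D.~Gluck \cite{Gl} (see also \cite[Theorem 2.4]{Lie}) that
$|\chi(x)|\leq\frac{19}{20}\chi(1)$ for each non-trivial irreducible
character $\chi$ and each non-central element $x$ of a quasisimple
group of Lie type.

\begin{lem}\label{lem:80}
  If $g$ is as in Lemma~\ref{lem:supp} and $S$ is not alternating,
  then $\supp(g)\geq\min(n/80,\sqrt n/2)$.
\end{lem}
\begin{proof}
  If $\Omega(|S|)\leq79$, apply Lemma~\ref{lem:supp}(2). By the orders
  listed in \cite{Atlas}, this covers the sporadic groups other than
  the Monster, the Tits group, and the groups of Lie type with an
  exceptional Schur multiplier. The Monster has $\Omega(|S|)=95$ and
  $n\geq196883$, so there $\supp(g)\geq n/96\geq\sqrt n/2$. Otherwise
  Gluck's theorem applies to the character $\chi$ of $W$ and a
  non-central commutator $x=[g,y]\in L$. Of the $d$ roots of unity
  summing to $\chi(x)$, exactly $d\supp(x)/n$ differ from $1$. Hence
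  $1-2\supp(x)/n\leq19/20$, and $\supp(g)\geq\supp(x)/2\geq n/80$.
\end{proof}

For a natural component we need the support more precisely. Write
$\ell(\sigma)$ for the least number of transpositions with product
$\sigma\in\sym(m)$, so that $\sigma$ has $m-\ell(\sigma)$ cycles.

\begin{lem}\label{lem:natural}
  Let $L\simeq A_m$ be natural and $u=n/(m-1)$. If a small element $g$
  normalises $L$, then it acts on $L$ as some $\sigma\in\sym(m)$, and
  $\supp(g)\geq u\ell(\sigma)$.
\end{lem}
\begin{proof}
  Conjugation by $g$ preserves the character of $W$, so it is induced
  by some $\sigma\in\sym(m)$ even when $m=6$. Write $V=W\otimes U$ with
  $\dim U=u$. As $W$ is absolutely irreducible, $g=\sigma\otimes h$ for
  some $h\in GL(U)$. Putting $h$ in triangular form over $\CF q$ shows
  that $\dim\Fix(g)\leq ue$, where $e$ is the largest multiplicity of
  an eigenvalue of $\sigma$ on $W$. Since $g$ is small,
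  $e>\frac34(m-1)\geq m/2$. An eigenvalue other than $1$ occurs at
  most once for each non-trivial cycle, hence at most $m/2$ times. So
  $e$ is the multiplicity of $1$, which is $m-1-\ell(\sigma)$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:bounds}}
The following lemma contains all the structural information needed for
the counting.

\begin{lem}\label{lem:small}
  A small element normalises every component of $G$, and it is
  determined by the automorphisms that it induces on $S_1,\dots,S_r$.
\end{lem}
\begin{proof}
  Suppose that $L^g\neq L$ for a component $L=\langle x,y\rangle$, and
  let $Y=\langle g,g^x,g^y,g^{xy}\rangle$. Since $L$ and $L^g$ commute
  and $[g,x]=(x^{-1})^gx$, the group $Y$ contains
  \[[g,x]\,[g,y]\,[g,xy]^{-1}=[x,y]^g,\]
  a non-central element of $L^g$. The elements $[g,x],[g,y]\in Y$ act
  on $L^g$ in the same way as its generators $(x^{-1})^g,(y^{-1})^g$.
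  So $Y\cap L^g$ is normal in $L^g$, whence $L^g\leq Y$. By
  \eqref{eq:gen}, $g$ is not small.

  Now let $M\nor G$ be generated by the small elements, let $F=F(M)$,
  and let $g$ be small. For $b\in Z_2(F)$ and $x\in F$, the element
  $[[g,b],x]$ lies in $Z(F)$ and has support at most $4\supp(g)<n$. It
  is therefore trivial, by Lemma~\ref{lem:clifford}(1). Thus
  $[g,b]\in Z(F)$, and $[g,b]=1$ for the same reason. So $M$
  centralises $Z_2(F)$. In particular $Z_2(F)=Z(F)$, so the nilpotent
  group $F$ is Abelian, and $F\leq Z(M)$.

  If two small elements $g,g'$ induce the same automorphism on each
  $S_i$, then $z=g^{-1}g'\in M$ centralises $E(G)\geq E(M)$ as well as
  $F$. Hence $z$ lies in the Abelian normal subgroup $Z(F^*(M))$ of
  $G$. As $\supp(z)<n$, we get $z=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  We assume that $|V|$ is large and estimate the sum in
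  \eqref{eq:union} for every $c\geq9$. Note that any fixed power of
  $\log n$ is $o(\sqrt n\log q)$ as $|V|\to\infty$. By
  Lemma~\ref{lem:small}, $G\setminus\{1\}$ is the union of three sets:
  \begin{itemize}
  \item $X_0$, the elements that are not small;
  \item $X_1$, the small elements that centralise $L_2,\dots,L_r$ but
    not $L_1$;
  \item $X_2$, the small elements that fail to centralise some $L_i$
    with $i\geq2$.
  \end{itemize}
  Theorem~\ref{thm:PP} gives $|X_0|\leq q^{8\lceil n/4\rceil}$, so
  \begin{equation}\label{eq:X0}
    \Sigma(X_0)\leq q^{-(c-8)\lceil n/4\rceil}\leq q^{-(c-8)\sqrt n/2}.
  \end{equation}
  To count $X_1$ and $X_2$ we use Theorem~\ref{thm:simple}. If $L_i$ is
  not a giant, then $\log|\Aut(S_i)|=O(\log^2n)$. If it is a giant with
  $S_i\simeq A_m$, then $m<p$ by coprimality, and
  $|\Aut(S_i)|=m!\leq q^{m-1}\leq q^{d_i}$.

  Suppose that $X_2$ is non-empty, and put $s=n/d_2$. By
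  \eqref{eq:product} we have $s\geq\sqrt n$ and
  $d_1+\dots+d_r\leq d_2+d_1d_3\cdots d_r\leq2s$. Hence
  Lemma~\ref{lem:small} yields
  \[|X_2|\leq\prod_{i=1}^r|\Aut(S_i)|\leq q^{2s}\,2^{O(\log^3n)}\leq q^{3s}.\]
  Each element of $X_2$ has support at least $s$, by
  Lemma~\ref{lem:supp}(1). Therefore
  \begin{equation}\label{eq:X2}
    \Sigma(X_2)\leq q^{-(c-3)\sqrt n}.
  \end{equation}

  Finally, suppose that $X_1$ is non-empty, and let $\nu$ be the least
  support of its elements. By Lemma~\ref{lem:small}, they induce
  distinct non-trivial automorphisms of $S_1$.

  First let $L_1$ not be natural. If it is not a giant, then
  $\log|X_1|=O(\log^2n)$, while $n=O(\nu\log^2n)$ by
  Lemma~\ref{lem:supp}(2). So $|X_1|\leq q^\nu$, because
  $\log^4n=o(n\log q)$. If it is a giant with $S_1\simeq A_m$, then
  $n\geq m^2/4$, and Lemma~\ref{lem:supp}(3) gives
  \begin{equation}\label{eq:giant}
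    \nu\geq\frac n{2m}\geq\frac{\sqrt n}4\geq\frac m8,
  \end{equation}
  so $|X_1|\leq q^m\leq q^{8\nu}$. In both cases $\sqrt n=O(\nu)$ and
  \begin{equation}\label{eq:X1}
    \Sigma(X_1)\leq q^{-(c-8)\nu}.
  \end{equation}

  Now let $L_1\simeq A_m$ be natural, and put $u=n/d_1$. At most
  $\binom m2^j\leq(q^2/2)^j$ permutations have $\ell(\sigma)=j$, so
  Lemma~\ref{lem:natural} gives
  \begin{equation}\label{eq:X1nat}
    \Sigma(X_1)\leq\sum_{j\geq1}\Big(\frac{q^{2-cu}}2\Big)^j
    \leq q^{-(c-2)u}\leq\max(n,q)^{-(c-2)},
  \end{equation}
  where the last step uses $q^u\geq uq\geq u(m-1)=n$.

  The bounds \eqref{eq:X0}, \eqref{eq:X2}, \eqref{eq:X1} and
  \eqref{eq:X1nat} all tend to $0$ as $|V|\to\infty$, which proves the
  theorem.
\end{proof}

The tensor product in Theorem~\ref{thm:bounds}(2) plays no part in the
estimates. It is the usual Clifford-theoretic description of a
component of large degree (compare \cite[Theorem 4.1]{DHP}), and we
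include the argument for completeness.

\begin{lem}\label{lem:tensor}
  If $d_1>\sqrt n$, then $G$ has the structure described in
  Theorem~\ref{thm:bounds}(2), with $S_1=L_1/Z(L_1)$ and with $V_1$ an
  absolutely irreducible constituent of $V$ for $L_1$.
\end{lem}
\begin{proof}
  By \eqref{eq:product}, $L=L_1$ is the only component of degree
  $d=d_1$, so $L\nor G$. By Lemma~\ref{lem:clifford}(2), it spans a
  subalgebra $M_d(K_0)$ of $\End(V)$, with $K_0$ a field. Let
  $K\supseteq K_0$ be a maximal subfield of $\End(V)$ subject to being
  normalised by $G$. Then $G$ is $K$-semilinear, and $H=C_G(K)$
  contains $L$ because $G/H$ is cyclic. The $K$-span of $L$ is
  $M_d(K)$, so $V=V_1\otimes_KU$ with $\dim V_1=d$ and
  $\dim U\leq n/d<d$. By the Skolem--Noether theorem, the elements of
  $H$ have the form $h_1\otimes h_2$. Let $H_i$ be the group of all
  factors $h_i$ that occur. Then $H_1\geq L$ is absolutely
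  irreducible, and $H_1/Z(H_1)$ embeds in $\Aut(L)$, so its socle is
  $S_1$. The group $H_1\otimes H_2=(H_1\otimes1)H$ is coprime and
  normalised by $G$, so it equals $H$ when $G$ is maximal.

  To see that $H_2$ is absolutely irreducible, it suffices to show
  that $D=\End_{KH}(V)$ equals $K$. As $HK^\times$ is normal in the
  primitive group $GK^\times$, the algebra $D$ is simple. Its centre
  is a field normalised by $G$, so it is $K$. The group $G/H$ acts
  semilinearly on $D$ and faithfully on $K$. By Galois descent, $D$ is
  spanned over $K$ by the fixed points of $G$. These lie in the field
  $\End_G(V)$, so $D$ is commutative and $D=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
  We keep the above notation. Both $\Sigma(X_0)$ and $\Sigma(X_2)$ are
  at most $q^{-(c-8)\sqrt n/2}$, so (1) holds unless $\Sigma(X_1)$
  exceeds this number. Assume that it does. Then $\nu<\sqrt n/2$ by
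  \eqref{eq:X1} if $L_1$ is not natural, and $u<\sqrt n/2$ by
  \eqref{eq:X1nat} if it is. As $\nu\geq n/d_1$ and $u=n/d_1$, we have
  $d_1>2\sqrt n$, and Lemma~\ref{lem:tensor} provides the structure
  in (2).

  If $S_1$ is not alternating, then $\nu\geq n/80$ by
  Lemma~\ref{lem:80}. Now (a) follows by adding \eqref{eq:X2},
  \eqref{eq:X1} and the first bound in \eqref{eq:X0}.

  If $S_1\simeq A_m$ and $L_1$ is not natural, then $\nu\geq\sqrt n/6$.
  For $m\geq15$ this follows from \eqref{eq:giant}, and for $m\leq14$
  Lemma~\ref{lem:supp}(3) gives $\nu^2\geq\nu\geq n/28$. So (b)
  follows from \eqref{eq:X1}.

  If $L_1$ is natural, then $\Sigma(X_1)\leq n^{-(c-2)}$ by
  \eqref{eq:X1nat}. The same bound holds for $\Sigma(X_0)$ and
  $\Sigma(X_2)$, because $q^{\sqrt n/2}\geq n^7$ for large $|V|$ and
  $7(c-8)\geq c-2$. This gives (c).
\end{proof}

\end{document}
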